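\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[RDS for SEEs in the optimal range]{Random dynamical systems for stochastic evolution equations with multiplicative fractional noise: the optimal range of parameters}
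\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs, fractional Brownian motion, pathwise solutions, random dynamical systems, renormalization}

\begin{document}

\begin{abstract}
We study the equation $du=(Au+F(u))dt+G(u)d\omega$ in a separable Banach space $V$, where $A$ generates an analytic semigroup and $\omega$ is a trace class fractional Brownian motion with Hurst parameter $H$. The coefficient $G$ is defined on $V$ only and may lose $\sigma\ge0$ powers of $A$. If $\sigma<\min\{H,2H-1/2\}$, we prove that renormalized Wong--Zakai approximations converge to a global pathwise solution which generates a random dynamical system. For $H=1/2$ this is the It\^o solution, and every $\sigma<1/2$ is allowed. Counterexamples show that the range is optimal, boundary included.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine when a stochastic evolution equation (SEE)
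\begin{equation}\label{see}
du=(Au+F(u))\,dt+G(u)\,d\omega,\qquad u(0)=u_0\in V,
\end{equation}
generates a random dynamical system. Here $A$ is the generator of an analytic semigroup $S$ on a separable Banach space $V$, and $\omega$ is a trace class fractional Brownian motion (fBm) with Hurst parameter $H$. The equation is read in the mild form
\[
u(t)=S(t)u_0+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r).
\]
Even for $H=1/2$ stochastic calculus does not settle the question. It solves \eqref{see} outside a null set that depends on $u_0$, and in infinite dimensions such sets cannot always be merged, see \cite[Section 9.1.2]{DZ} and \cite{MZZ}. We denote by $V_\kappa$, $\kappa\in\RR$, the scale of fractional power spaces of $A$.

\smallskip
Garrido-Atienza, Lu and Schmalfu\ss\ \cite{GLS} obtained a random dynamical system for $H\in(1/3,1/2]$. They assume that $V$ is a Hilbert space, that $A$ is self-adjoint with compact inverse, and that $G\in C_b^3(V;L_2(V,V_\kappa))$ with $\kappa>1-H$. For the same $H$, Hesse and Neam\c tu \cite{HN1} worked in Banach spaces and lowered the required gain of regularity to $\kappa>(1-H)/2$. A second line of research \cite{GH,GHN,HN2}, going back to \cite{GT}, treats finite-dimensional noise without such a gain. It requires instead that $G$ act smoothly on a scale of spaces larger than $V$. This approach has been carried to $H>1/4$ for linear $G$ in \cite{BG}, and up to an explosion time in \cite{VF}. The It\^o theory needs neither a gain of regularity nor an extension of $G$.

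\smallskip
We show that neither is needed for a random dynamical system. Let $G$ be defined on $V$ only, with values in the Hilbert--Schmidt operators into $V_{-\sigma}$, so that for $\sigma>0$ it \emph{loses} regularity. Put $\sigma_+=\max\{\sigma,0\}$. Our main result, Theorem \ref{main}, says that \eqref{see} has global pathwise solutions and generates a random dynamical system if
\begin{equation}\label{range}
\sigma_+<\min\{H,\,2H-\tfrac12\}.
\end{equation}
It suffices that $F$ be Lipschitz and that $G\in C_b^\nu$ with $\nu\ge2$ and $\nu>(1-\sigma_+)/(H-\sigma_+)$. Affine and many other unbounded coefficients are also admitted. In particular, $\sigma=0$ is allowed for every $H>1/4$, with $\nu>1/H$ when $H\le1/2$.

The solution is the limit of Wong--Zakai approximations with a deterministic counterterm. For $H=1/2$ it is the It\^o solution, so the It\^o equation has a continuous perfect cocycle for all $\sigma<1/2$. As far as we know, this is new even for $\sigma=0$. If $\sigma<2H-1$, no counterterm is needed, and we recover the solution of \cite{GLS} as a special case. Theorem \ref{sharp} shows that the conclusion can fail for every pair $(H,\sigma)$ that violates \eqref{range}. Neither analyticity nor the trace class condition can be dropped.

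Additional structure can of course lead beyond \eqref{range}. Coefficients acting on a scale are one instance \cite{GHN}. Scalar equations with space--time white noise are another, see \cite{EW} and the a priori bounds of \cite{ES}. Those results are not contained in ours.

\smallskip
We treat \eqref{see} as a Volterra equation and expand $S'$ into a summable series of scalar kernels times fixed operators. A reduction to scalar kernels by the Laplace transform appears in \cite{GT,DGT}. The noise is then enhanced by iterated integrals indexed by trees, whose number is unbounded over the range \eqref{range}. The trees, their recentering and the form of the counterterm come from branched rough paths and regularity structures \cite{Gub,Hai,BCCH}; for Volterra equations see \cite{BFGMS,BK}. Our notion of solution follows Davie \cite{Dav}. As in \cite{BCMW}, one remainder controls the whole expansion, and in our setting it satisfies a linear estimate.

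For scalar kernels, the convergence of the iterated integrals is a statement of the type proved in \cite{CH,LOTT,HS}, where the analogue of the condition $2H-\sigma>1/2$ already occurs. We need bounds that are uniform over infinitely many kernels and noises. We obtain them by a direct argument in the spirit of stochastic sewing \cite{Le}, in which approximate locality replaces the martingale structure.

\smallskip
Section \ref{s2} contains the hypotheses and two lemmas on kernels. Section \ref{s3} introduces the iterated integrals, and Section \ref{s4} solves the equation for a fixed enhanced path. In Section \ref{s5} we enhance the fBm, and in Section \ref{s6} we construct the random dynamical system. Section \ref{s7} proves optimality. We end with an example.

\section{Preliminaries}\label{s2}

We write $l_2(Y)$ for the square summable families in a Banach space $Y$ over a countable index set, and $l_2=l_2(\RR)$. The notation $a\lesssim b$ means $a\le cb$. Whenever two times $s,t$ are in play, $\ell=|t-s|$. A map is $C^{k+\eta}$ on a set, $0<\eta\le1$, if it and its Fr\'echet derivatives up to order $k$ are bounded there and the $k$-th derivative is $\eta$-H\"older continuous there. If the set is $V$, we write $C_b^{k+\eta}$.

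\smallskip
{\bf (H1)} $V,Y$ are separable Banach spaces and $S$ is an analytic $C_0$-semigroup on $V$. For $t>0$, $S(t)$ also acts from $Y$ to $V$, with $S(t+s)=S(t)S(s)$ on $Y$. The map $t\mapsto S(t)\in L(Y,V)$ is smooth, and for some $\sigma\in(-1,1)$
\[
\|S^{(j)}(t)\|_{L(Y,V)}\le c_jt^{-\sigma-j},\qquad j\ge1,\quad 0<t\le2 .
\]

The standard example is $Y=V_{-\sigma}$, see \cite{Lun}. We denote by $\sS$ the closed linear span of $\{S(t):t>0\}$ in $L(Y,V)$.

\smallskip
{\bf (H2)} $\omega=(\omega_i)_{i\in\NN}=(\sqrt{q_i}B_i)_{i\in\NN}$, where $\sum_iq_i<\infty$ and the $B_i$ are independent two-sided fBms with Hurst parameter $H\in(0,1)$. Condition \eqref{range} holds.

\smallskip
The diffusion coefficient is a map $G=(G_i):V\to l_2(Y)$, and $G(x)\omega=\sum_i\omega_iG_i(x)$. For a Hilbert space $Y$ we have $l_2(Y)=L_2(l_2,Y)$. Consider a rooted tree $\tau$ with an index $i_v\in\NN$ at each vertex $v$, and an operator $T_v\in\sS$ on the edge joining each non-root vertex $v$ to its parent. Let $\tau_v$ be the subtree formed by $v$ and its descendants. If the root has index $i$ and children $v_1,\dots,v_k$, the \emph{elementary differential} of $\tau$ is
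\[
\Upsilon^\tau(x)=D^kG_i(x)\big(T_{v_1}\Upsilon^{\tau_{v_1}}(x),\dots,T_{v_k}\Upsilon^{\tau_{v_k}}(x)\big)\in Y .
\]
Let $N\ge1$ be the integer part of $(1-\sigma_+)/(H-\sigma_+)$.

\smallskip
{\bf (H3)} $F$ is globally Lipschitz from $V$ to $V$, or from $V$ to $Y$. The map $G$ is $C^\nu$ on bounded sets, where $\nu\ge2$ and $\nu>(1-\sigma_+)/(H-\sigma_+)$. For every tree with at most $N$ vertices, the map $x\mapsto(\Upsilon^\tau(x))_{(i_v)}\in l_2(Y)$ is globally Lipschitz, uniformly over $T_v$ in the unit ball of $\sS$.

\smallskip
Every bounded $k$-linear map from $V^k$ to $l_2(Y)$ induces a bounded $k$-linear map from $l_2(V)^k$ to $l_2(Y)$, by application to all $k$-tuples of entries. Hence, for a tree with $n\le N$ vertices, the family $(\Upsilon^\tau)_{(i_v)}$ is $l_2(Y)$-valued and $C^{\nu-n+1}$ on bounded sets. Its derivative is a sum of products of $n$ factors $D^{k_v}G$ with $\sum k_v=n$. So the last condition in {\bf (H3)} holds if $G\in C^\nu_b$. It also holds if $\|D^kG(x)\|\lesssim(1+|x|)^{1-k}$ for $0\le k\le N$, which includes affine $G$. For $N=2$, conditions of this kind were used in \cite{Lej,HN2}.

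Decreasing $\nu$, we assume that $\nu=N+\eta$ with $0<\eta\le1$; then $\eta=1$ if $N=1$. We fix $\sigma_+<\mu<\beta<H$ such that, with $\alpha=\beta-\mu$,
\[
2H-\mu>\tfrac12,\qquad \mu+\nu\alpha>1 .
\]
Set $\gamma=(\nu-1)\alpha$, $a_n=\mu+n\alpha$ and $b_n=\mu+n(H-\mu)$. Then
\[
\beta+\gamma>1,\qquad \gamma\le N\alpha<1-\mu,\qquad a_n<b_n<1\quad(n\le N).
\]
We also fix $\sigma'\in(\sigma,\mu]$, with $\sigma'<2H-1$ in case $\sigma<2H-1$. Finally let $K=\chi S$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and has support in $[0,2)$.

\begin{lemma}\label{kernel}
There are $T_m\in\sS$, smooth scalar functions $k_m$ on $(0,\infty)$ vanishing on $[2,\infty)$, and $(d_m)\in l_2$ such that
\[
K'(h)=\sum_{m}k_m(h)T_m,\qquad\|T_m\|\le d_m,\qquad|k_m^{(j)}(h)|\le d_mh^{-1-\sigma'-j}\quad(j=0,1).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\zeta(2^jh)=1$. The $\sS$-valued functions $2^{-j(1+\sigma)}\zeta(h)K'(2^{-j}h)$, $j\ge-1$, are bounded in $C^4$. Their real Fourier series $\sum_le_l(h)T_{jl}$ on $[0,4]$ therefore satisfy $\|T_{jl}\|\lesssim(1+l)^{-4}$. Let $\tilde\zeta\in C_c^\infty((0,4))$ equal $1$ on the support of $\zeta$. Let $\tilde\chi$ be smooth, equal to $1$ on the support of $\chi$, and zero on $[2,\infty)$. Then $K'=\sum k_{jl}T_{jl}$ with
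\[
k_{jl}(h)=2^{j(1+\sigma)}\tilde\chi(h)(\tilde\zeta e_l)(2^jh).
\]
The function $k_{jl}$ obeys the required bounds with a constant $\lesssim2^{-j(\sigma'-\sigma)}(1+l)$. The products of these constants with $\|T_{jl}\|$ are summable. It remains to rescale the two factors of each term.
\end{proof}

For a function $f$ that is locally H\"older continuous of order greater than $\mu$ we put
\[
Jf(t)=\int_0^2K'(h)(f(t-h)-f(t))\,dh .
\]
The operator $J_m$ is defined in the same way with $k_m$ in place of $K'$. Both annihilate constants and commute with translations. For $y\in C^\beta([0,t];Y)$ we define
\begin{equation}\label{conv}
\int_0^tS(t-r)\,dy_r=S(t)(y_t-y_0)+\int_0^tS'(h)(y_{t-h}-y_t)\,dh .
\end{equation}
For smooth $y$ this is integration by parts. By approximation, $\int_0^t=S(t-s)\int_0^s+\int_s^t$ holds for all such $y$. If $t\le1$ and $y$ vanishes on $(-\infty,0]$, then \eqref{conv} equals $Jy(t)$.

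\begin{lemma}\label{schauder}
For all $s\ne t$,
\begin{align*}
|Jf(t)-Jf(s)|\lesssim{}&\int_0^{2\ell}h^{-1-\mu}|f(t-h)-f(t)|\,dh+\ell^{-\mu}|f(t)-f(s)|\\
&+\int_0^{2+\ell}h^{-1-\mu}\min\{1,\ell/h\}\,|f(s-h)-f(s)|\,dh .
\end{align*}
The same holds for $J_m$, with an additional factor $d_m$.
\end{lemma}

\begin{proof}
Let $k$ be the kernel, and assume that $f(s)=0$. Then $Jf(s)=\int_0^\infty k(h)f(s-h)dh$, while $Jf(t)$ equals
\[
\int_0^{2\ell}k(h)(f(t-h)-f(t))dh-\int_{2\ell}^\infty k(h)dh\,f(t)+\int_{2\ell-(t-s)}^\infty k(h+t-s)f(s-h)dh .
\]
The last lower limit is $\ell$ or $3\ell$. Beyond it, $|k(h+t-s)-k(h)|\lesssim\ell h^{-2-\mu}$, and this difference vanishes for $h>2+\ell$. Subtracting gives the claim.
\end{proof}

The proof uses only Minkowski's inequality, so it also applies to the norms of random variables in Section \ref{s5}.

\section{Iterated pathwise integrals}\label{s3}

Let $\tT_n$ be the set of rooted trees on $\{1,\dots,n\}$ with an index $i_v$ at each vertex and an index $m_v$ at each non-root vertex. We define $\Upsilon^\tau$ using the operators $T_{m_v}$. Since $(d_m)\in l_2$, the family $(\Upsilon^\tau)_{\tau\in\tT_n}$ is again a globally Lipschitz $l_2(Y)$-valued map, and it is $C^{\nu-n+1}$ on bounded sets. All quantities below are invariant under renaming the vertices. We write $\pi\subset\tau$ if $\pi$ is a subtree containing the root. The components of $\tau\setminus\pi$ are the trees $\tau_v$ for which $v\notin\pi$ has its parent in $\pi$.

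Let $\omega:\RR\to l_2$ be locally Lipschitz, and let $(c^\tau)_{\tau\in\tT_n}\in l_2$ be given for $2\le n\le N$. Put $\xi^\tau=\dot\omega_i$ if $\tau$ is a single vertex with index $i$, and $\xi^\tau=c^\tau$ otherwise. For $s,t\in\RR$ define recursively
\begin{equation}\label{lift}
X^\tau_{s,t}=\sum_{\pi\subset\tau}\int_s^t\xi^\pi(r)Z_{s,r}^{\tau\setminus\pi}\,dr,\qquad
Z^{\tau,m}_{s,t}=J_mX^\tau_{s,\cdot}(t)-J_mX^\tau_{s,\cdot}(s).
\end{equation}
Here $Z^{\tau\setminus\pi}$ is the product of the $Z^{\tau_v,m_v}$ over the components of $\tau\setminus\pi$; the empty product is $1$. We call $\bX=(X,Z)$ the \emph{regular lift} of $(\omega,c)$, and we write $X^n=(X^\tau)_{\tau\in\tT_n}$ and $Z^n=(Z^{\tau,m})_{\tau\in\tT_n,m}$. By induction and Lemma \ref{schauder}, locally uniformly and in the norm of $l_2$,
\begin{equation}\label{regular}
X^n_{s,t}=\int_s^t\xi^n(r)\,dr+O(\ell^{2-\mu}),\qquad Z^n_{s,t}=O(\ell^{1-\mu}).
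\end{equation}

\begin{lemma}
For all $s,t,r\in\RR$ the Chen equalities
\begin{equation}\label{chen}
X^\tau_{s,r}=X^\tau_{s,t}+\sum_{\pi\subset\tau}X^\pi_{t,r}Z^{\tau\setminus\pi}_{s,t},\qquad
Z^{\tau,m}_{s,r}=Z^{\tau,m}_{s,t}+\sum_{\pi\subset\tau}Z^{\pi,m}_{t,r}Z^{\tau\setminus\pi}_{s,t}
\end{equation}
hold.
\end{lemma}

\begin{proof}
The second equality for smaller trees gives $Z^{\tau\setminus\pi'}_{s,h}=\sum_{\pi'\subset\pi\subset\tau}Z^{\pi\setminus\pi'}_{t,h}Z^{\tau\setminus\pi}_{s,t}$. Multiplying by $\xi^{\pi'}(h)$, summing over $\pi'$ and integrating from $t$ to $r$ yields the first equality for $\tau$. Applying $J_m$ in the variable $r$ yields the second.
\end{proof}

The space $\mM$ of \emph{enhanced paths} is the closure of the set of regular lifts with respect to the seminorms
\[
\|\bX\|_L=\sum_{n=1}^N\ \sup_{s\ne t\in[-L,L]}\bigg(\frac{|X^n_{s,t}|_{l_2}}{|t-s|^{a_n}}+\frac{|Z^n_{s,t}|_{l_2}}{|t-s|^{n\alpha}}\bigg),\qquad L>0 .
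\]
It is a complete metric space, invariant under the shifts $(\theta_h\bX)_{s,t}=\bX_{s+h,t+h}$. Its elements satisfy \eqref{chen} and the second relation in \eqref{lift}. For $\bX\in\mM$ we define
\[
\xX^n_{s,t}=\frac1{n!}\sum_{\tau\in\tT_n}X^\tau_{s,t}\Upsilon^\tau,\qquad
\zZ^n_{s,t}=\frac1{n!}\sum_{\tau\in\tT_n}\sum_mZ^{\tau,m}_{s,t}T_m\Upsilon^\tau,
\]
and $\xX=\sum_{n\le N}\xX^n$, $\zZ=\sum_{n\le N}\zZ^n$. By Lemma \ref{kernel},
\begin{equation}\label{ZJ}
\zZ_{s,t}(x)=J[\xX_{s,\cdot}(x)](t)-J[\xX_{s,\cdot}(x)](s).
\end{equation}

Let $\aA_n$ and $\bB_n$ consist of the maps $\sum a^\tau\Upsilon^\tau$ and $\sum a^{\tau,m}T_m\Upsilon^\tau$, respectively, where $\tau\in\tT_n$ and $a\in l_2$. We equip them with the quotient norms. By Leibniz' rule, $D^k\Upsilon^\pi(T_{m_1}\Upsilon^{\tau_1},\dots,T_{m_k}\Upsilon^{\tau_k})$ is the sum of $\Upsilon^\tau$ over all ways of attaching the roots of $\tau_1,\dots,\tau_k$ to vertices of $\pi$. This has two consequences.

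First, $(f,z_1,\dots,z_k)\mapsto D^kf(z_1,\dots,z_k)$ is bounded from $\aA_{n_0}\times\bB_{n_1}\times\dots\times\bB_{n_k}$ to $\aA_n$, where $n=n_0+\dots+n_k\le N$. The same is true with $\bB$ in place of $\aA$. Second, for $n\le N$,
\begin{equation}\label{taylor}
\xX^n_{s,r}-\xX^n_{s,t}=\sum_{k\ge0}\frac1{k!}\sum_{n_0+\dots+n_k=n}D^k\xX^{n_0}_{t,r}(\zZ^{n_1}_{s,t},\dots,\zZ^{n_k}_{s,t}).
\end{equation}
To see this, insert \eqref{chen} on the left. Choose a pair $\pi\subset\tau$ and one of the $k!$ orderings of the components of $\tau\setminus\pi$. This is the same as choosing an ordered partition of $\{1,\dots,n\}$ into $k+1$ blocks, a decorated tree on each block, the indices $m_1,\dots,m_k$, and a way of attaching. There are $n!/(n_0!\cdots n_k!)$ partitions with block sizes $n_0,\dots,n_k$, and \eqref{taylor} follows.

The next lemma is needed only to obtain the correct growth in $x$ when $G$ is unbounded.

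\begin{lemma}\label{growth}
Let $z_n\in\bB_n$, $n\le N$, have norms at most $M$, and put $x_\lambda=x+\sum_n\lambda^nz_n(x)$ for $0\le\lambda\le M$. Let $f$ lie in the unit ball of $\aA_n$ or $\bB_n$, and let $0\le j\le N-n$. Then
\[
f(x_\lambda)=\sum_{i=0}^j\lambda^if_i(x)+O\big((1+|x|)\lambda^{j+1}\big),\qquad
f_i=\sum_k\frac1{k!}\sum_{n_1+\dots+n_k=i}D^kf(z_{n_1},\dots,z_{n_k}).
\]
\end{lemma}

\begin{proof}
Write $O_j$ for $O((1+|x|)\lambda^j)$. The case $j=0$ holds because $f$ and the $z_n$ are globally Lipschitz. Suppose that the claim holds for all orders below $j$. Let $g\in\bB_p$, $i<j$ and $p+i\le N$. Then $g(x)=g(x_\lambda)-\sum_{l=1}^i\lambda^lg_l(x)+O_{i+1}$. Treating each $g_l\in\bB_{p+l}$ in the same way, to order $i-l$, we find
\[
g(x)=\sum_{l=0}^i\lambda^l\tilde g_l(x_\lambda)+O_{i+1},\qquad\tilde g_l\in\bB_{p+l}.
\]
Applied to $\partial_\lambda x_\lambda=\sum_pp\lambda^{p-1}z_p(x)$, this gives $\partial_\lambda x_\lambda=\sum_{l<j}\lambda^lv_l(x_\lambda)+O_j$ with $v_l\in\bB_{l+1}$. As $Df$ is bounded,
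\[
\partial_\lambda f(x_\lambda)=\sum_{l<j}\lambda^l(Df\,v_l)(x_\lambda)+O_j .
\]
Expand $Df\,v_l$ to order $j-1-l$ by the induction hypothesis, and integrate in $\lambda$. Thus $f(x_\lambda)$ is a polynomial in $\lambda$ of degree at most $j$, up to $O_{j+1}$. Taylor's formula at $\lambda=0$ identifies the coefficients.
\end{proof}

We now estimate the defect
\[
\dD_{s,t,r}(x)=\xX_{s,t}(x)+\xX_{t,r}(x+\zZ_{s,t}(x))-\xX_{s,r}(x).
\]

\begin{lemma}\label{bounds}
Let $\|\bX\|_L,\|\bar\bX\|_L\le M$ and $\delta=\|\bX-\bar\bX\|_L$. For $s,t,r\in[-L,L]$ put $\Lambda=|r-t|^\beta(\ell+|r-t|)^\gamma$. With constants depending on $L$ and $M$, for all $x\in V$,
\begin{gather}
|\xX_{s,t}(0)|+\|D\xX_{s,t}(x)\|\lesssim\ell^\beta,\qquad|\zZ_{s,t}(x)|\lesssim(1+|x|)\ell^\alpha,\label{D1}\\
|\dD_{s,t,r}(x)|\lesssim(1+|x|)\Lambda.\label{D2}
\end{gather}
For $x,\bar x$ in a bounded set,
\begin{gather}
|\dD_{s,t,r}(x)-\bar\dD_{s,t,r}(\bar x)|\lesssim(|x-\bar x|+\delta)\Lambda,\label{D3}\\
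\|D\xX_{s,t}(x)-D\xX_{s,t}(\bar x)\|\lesssim\ell^\beta(|x-\bar x|+\ell^\gamma),\label{D4}\\
|(\xX-\bar\xX)_{s,t}(x)|+\|D(\xX-\bar\xX)_{s,t}(x)\|\lesssim\delta\ell^\beta.\label{D5}
\end{gather}
\end{lemma}

\begin{proof}
The norms of $\xX^n_{s,t}$ in $\aA_n$ and of $\zZ^n_{s,t}$ in $\bB_n$ are $\lesssim\ell^{a_n}$ and $\lesssim\ell^{n\alpha}$. This gives \eqref{D1}, and \eqref{D5} follows by linearity.

Apply Lemma \ref{growth} with $\lambda=\ell^\alpha$, $z_p=\lambda^{-p}\zZ^p_{s,t}$, $f=\xX^n_{t,r}$ and $j=N-n$. By \eqref{taylor}, the polynomial parts add up to $\xX_{s,r}-\xX_{s,t}$. Hence
\[
|\dD_{s,t,r}(x)|\lesssim(1+|x|)\sum_n|r-t|^{a_n}\ell^{(N+1-n)\alpha}\lesssim(1+|x|)\Lambda .
\]

Again by \eqref{taylor}, $\dD_{s,t,r}$ is a finite sum of terms of two kinds. The first kind are multiples of $D^k\xX^n_{t,r}(\zZ_{s,t}^{n_1},\dots,\zZ_{s,t}^{n_k})$ with $k\le N-n$ and $n+\sum n_i>N$. They satisfy \eqref{D3} by multilinearity. The second kind are $P(x,\zZ_{s,t}(x))$, where
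\[
P(x,z)=f(x+z)-\sum_{k\le j}\frac1{k!}D^kf(x)z^k,\qquad f=\xX^n_{t,r},\quad j=N-n .
\]
On bounded sets $f$ has $C^{j+1+\eta}$-norm $\lesssim|r-t|^{a_n}$. So $P$, $\partial_xP$ and $\partial_zP$ are bounded by a multiple of $|r-t|^{a_n}$ times $|z|^{j+1}$, $|z|^{j+\eta}$ and $|z|^j$, respectively. Moreover $P$ is linear in $f$. On bounded sets, $\zZ_{s,t}$ has $C^1$-norm $\lesssim\ell^\alpha$, and $|\zZ_{s,t}-\bar\zZ_{s,t}|\lesssim\delta\ell^\alpha$. Since $|r-t|^{a_n}\ell^{(j+\eta)\alpha}\le\Lambda$, we obtain \eqref{D3}.

In \eqref{D4}, the derivative $D\xX^n$ is Lipschitz on bounded sets unless $n=N$ and $\eta<1$. In that case $N\ge2$, which implies $(N-1)\alpha\ge(1-\eta)\gamma$. The contribution of this term is then $\lesssim\ell^\beta\ell^{(1-\eta)\gamma}|x-\bar x|^\eta$, and Young's inequality concludes the proof.
\end{proof}

\section{Pathwise global solutions to SEEs}\label{s4}

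For $s,t\ge0$ we use the weight $w(s,t)=(|t-s|/\max\{s,t\})^\gamma\le1$, with $w(s,s)=0$. It accounts for the singularity of $S(t)u_0$ at $t=0$.

\begin{definition}\label{solution}
Let $\bX\in\mM$. A function $u\in C([0,T];V)$ is a solution of \eqref{see} driven by $\bX$ if there is $y\in C^\beta([0,T];Y)$ with $y_0=0$ such that
\begin{itemize}
\item[(i)] $u_t=S(t)u_0+\int_0^tS(t-r)F(u_r)\,dr+\int_0^tS(t-r)\,dy_r$;
\item[(ii)] $y_t-y_s-\xX_{s,t}(u_s)=o(|t-s|)$, locally uniformly on $(0,T]$;
\item[(iii)] $R_{s,t}:=u_t-u_s-\zZ_{s,t}(u_s)$ satisfies $|R_{s,t}|\lesssim w(s,t)$ on $[0,T]^2$.
\end{itemize}
\end{definition}

By (ii), $y$ is a limit of compensated Riemann sums; it plays the role of $\int G(u)d\omega$. The restriction of a solution to $[h,T]$, translated to $[0,T-h]$, is a solution driven by $\theta_h\bX$. Indeed, \eqref{conv} is additive and $w(s,t)\le w(s-h,t-h)$.

If $\bX$ is the regular lift of $(\omega,c)$, consider the classical equation
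\begin{equation}\label{classical}
\dot u=Au+F(u)+G(u)\dot\omega+C(u),\qquad C=\sum_{n=2}^N\frac1{n!}\sum_{\tau\in\tT_n}c^\tau\Upsilon^\tau .
\end{equation}
Its coefficients are globally Lipschitz and $\|S(t)\|_{L(Y,V)}\lesssim t^{-\mu}$, so it has a unique global mild solution. This is a solution in the sense of Definition \ref{solution}, with $y_t=\int_0^t(G(u)\dot\omega+C(u))dr$. Properties (ii) and (iii) follow from \eqref{regular}, from $\gamma<1-\mu$, and from the standard estimate
\begin{equation}\label{drift}
|g_t|\lesssim|u_0|+T^{1-\mu}\|f\|_\infty,\qquad|g_t-g_s|\lesssim(|u_0|+T^{1-\mu}\|f\|_\infty)\,w(s,t).
\end{equation}
Here $g_t=S(t)u_0+\int_0^tS(t-r)f_rdr$, and $f$ is bounded with values in $V$ or $Y$. The estimate holds because $\|S'(t)\|_{L(V)}\lesssim t^{-1}$ and the integral is $(1-\mu)$-H\"older continuous.

Both the a priori bound and the stability estimate come from the following linear lemma.

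\begin{lemma}\label{linear}
Let $T\le1$. Suppose that $\Xi_{s,r}\in Y$ satisfies, for $s,t\in[0,T]$ and $r\in[-3,T]$,
\[
|\Xi_{s,r}|\le a|r-s|^\beta,\qquad|\Xi_{s,r}-\Xi_{s,t}-\Xi_{t,r}|\le a|r-t|^\beta\big(w(s,t)+|r-t|^\gamma\big).
\]
Let $y:(-\infty,T]\to Y$ be continuous and zero on $(-\infty,0]$. Suppose that $E_{s,r}:=y_r-y_s-\Xi_{s,r}=o(|r-s|)$ locally uniformly on $(0,T]$. Then, for $s,t\in[0,T]$,
\begin{gather*}
|y_t-y_s|\lesssim a\ell^\beta,\qquad|E_{s,t}|\lesssim a\ell^\beta w(s,t),\\
|Jy(t)|\lesssim aT^\alpha,\qquad|JE_{s,\cdot}(t)-JE_{s,\cdot}(s)|\lesssim aT^\alpha w(s,t).
\end{gather*}
\end{lemma}

\begin{proof}
Let $s/2\le t\le2s$. The sums of $\Xi$ along the dyadic partitions from $s$ to $t$ converge to $y_t-y_s$. Consecutive sums differ by $\lesssim a2^k(2^{-k}\ell)^{\beta+\gamma}s^{-\gamma}$. As $\beta+\gamma>1$, the first two bounds follow for such pairs. Chaining along $t,t/2,t/4,\dots$ gives the first bound for all pairs. The second follows as well, since $w\ge2^{-\gamma}$ for the remaining pairs. Next,
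\[
|Jy(t)|\lesssim a\int_0^2h^{-1-\mu}\min\{h,t\}^\beta dh\lesssim aT^\alpha .
\]

For the last bound we apply Lemma \ref{schauder} to $f=E_{s,\cdot}$. We have just shown that $|E_{s,s-h}|\lesssim ah^\beta\min\{1,h/s\}^\gamma$ for $0<h\le s+3$. Furthermore,
\begin{equation}\label{minw}
\min\{1,\ell/s\}^\gamma+\min\{1,\ell/t\}^\gamma+\ell^\gamma\lesssim w(s,t).
\end{equation}
So for $h\le2\ell$,
\[
|f(t-h)-f(t)|\le|E_{t,t-h}|+|\Xi_{s,t-h}-\Xi_{s,t}-\Xi_{t,t-h}|\lesssim ah^\beta w(s,t).
\]
The first two terms in Lemma \ref{schauder} are therefore $\lesssim a\ell^\alpha w(s,t)$. The third is bounded by a multiple of
\[
a\int_0^3h^{\alpha-1}\min\{1,\ell/h\}\min\{1,h/s\}^\gamma dh .
\]
Put $p=\max\{s,t\}$. The product of the two minima is at most $\min\{1,\ell/s\}^\gamma$, so by \eqref{minw} the range $h\le p$ contributes $\lesssim ap^\alpha w(s,t)$. The range $h>p$ contributes $\lesssim a\ell p^{\alpha-1}\le ap^\alpha w(s,t)$.
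\end{proof}

\begin{theorem}\label{global}
Assume {\bf (H1)}, {\bf (H3)} and \eqref{range}. For every $\bX\in\mM$, $u_0\in V$ and $T>0$ there is a unique solution on $[0,T]$. It satisfies $\sup_{t\le T}|u_t|\le c(1+|u_0|)$, where $c$ depends on $T$ and on a bound for $\|\bX\|_{T+3}$. The map $(u_0,\bX)\mapsto u\in C([0,T];V)$ is Lipschitz on bounded sets with respect to $|u_0|+\|\bX\|_{T+3}$.
\end{theorem}

\begin{proof}
Let $\|\bX\|_{T+3}\le M$.

\emph{A priori bound.} Let $u$ be a solution on $[0,T_0]$, $T_0\le1$, and put
\[
\rho=\sup_t|u_t|+\sup_{s\ne t}|R_{s,t}|/w(s,t)<\infty .
\]
For $\Xi_{s,r}=\xX_{s,r}(u_s)$ we have
\begin{equation}\label{coh}
\Xi_{s,r}-\Xi_{s,t}-\Xi_{t,r}=\xX_{t,r}(u_t-R_{s,t})-\xX_{t,r}(u_t)-\dD_{s,t,r}(u_s).
\end{equation}
By \eqref{D1} and \eqref{D2}, Lemma \ref{linear} applies with $a\lesssim1+\rho$. Let $g$ be as in \eqref{drift} with $f=F(u)$. Then (i) and \eqref{ZJ} give
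\begin{equation}\label{rem}
u=g+Jy,\qquad R_{s,t}=g_t-g_s+JE_{s,\cdot}(t)-JE_{s,\cdot}(s).
\end{equation}
Thus $\rho\le c|u_0|+c_MT_0^\alpha(1+\rho)$. For $T_0$ small, depending on $M$ only, we get $\rho\lesssim1+|u_0|$. Restarting finitely many times gives the asserted bound on $[0,T]$. It also bounds $\rho$ on every subinterval of length at most $T_0$.

\emph{Stability.} Let $u,\bar u$ be solutions for $(u_0,\bX)$ and $(\bar u_0,\bar\bX)$ in a fixed bounded set. Put $\delta=\|\bX-\bar\bX\|_{T+3}$. On $[0,T_1]$, $T_1\le T_0$, let
\[
d=\sup_t|u_t-\bar u_t|+\sup_{s\ne t}|R_{s,t}-\bar R_{s,t}|/w(s,t).
\]
By \eqref{D1}, \eqref{D4} and the mean value theorem, $f=\xX_{t,r}$ satisfies
\begin{multline*}
|f(u_t-R_{s,t})-f(u_t)-f(\bar u_t-\bar R_{s,t})+f(\bar u_t)|\\
\lesssim|r-t|^\beta\big(|R_{s,t}-\bar R_{s,t}|+(|\bar R_{s,t}|+|r-t|^\gamma)|u_t-\bar u_t|\big).
\end{multline*}
By \eqref{D5}, replacing $f$ by $\bar\xX_{t,r}$ in the last two terms costs $\lesssim\delta|r-t|^\beta|\bar R_{s,t}|$. Together with \eqref{D3} and \eqref{coh}, this shows that Lemma \ref{linear} applies to $\Xi-\bar\Xi$ and $y-\bar y$, with $a\lesssim d+\delta$. From \eqref{rem} we obtain
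\[
d\le c|u_0-\bar u_0|+cT_1^\alpha(d+\delta).
\]
For small $T_1$, both $d$ and $\|y-\bar y\|_{C^\beta}$ are therefore $\lesssim|u_0-\bar u_0|+\delta$. By the a priori bound, the same $T_1$ can be used after each restart. This proves the Lipschitz estimate and uniqueness.

\emph{Existence.} Take regular lifts $\bX^{(k)}\to\bX$ and the corresponding solutions of \eqref{classical}. By stability, $(u^{(k)},y^{(k)})$ converges in $C([0,T];V)\times C^\beta([0,T];Y)$, and the limit satisfies (i). If $\ell\le T_0$, we restart at time $(\max\{s,t\}-T_0)_+$ and find
\[
|R^{(k)}_{s,t}|\lesssim w(s,t),\qquad|y^{(k)}_t-y^{(k)}_s-\xX^{(k)}_{s,t}(u^{(k)}_s)|\lesssim\ell^\beta w(s,t),
\]
uniformly in $k$. For $\ell>T_0$ the first bound follows from \eqref{D1}. Both bounds pass to the limit and give (iii) and (ii).
\end{proof}

\section{Iterated integrals of the fractional Brownian motion}\label{s5}

For $0<\eps\le1$ we consider two kinds of approximations $\omega^\eps$. A \emph{mollification} is the convolution with $\eps^{-1}\varrho(\cdot/\eps)$, where $\varrho$ is a smooth probability density supported in $[-1,1]$. The other kind is the piecewise linear interpolation on $\eps\mathbb Z$. Let $\bX^\eps$ be the regular lift of $(\omega^\eps,c_\eps)$ in one of the following two cases.
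\begin{itemize}
\item[(a)] $\omega^\eps$ is a mollification, and the constants $c_\eps^\tau$ are determined recursively by the condition $\EE X^{\eps,\tau}_{0,1}=0$.
\item[(b)] $\sigma<2H-1$, $c_\eps=0$, and $\omega^\eps$ is of either kind.
\end{itemize}

\begin{theorem}\label{lifts}
Assume {\bf (H1)} and {\bf (H2)}. In each of the cases {\rm (a)} and {\rm (b)} there is a random $\bX\in\mM$ such that $\EE\|\bX^\eps-\bX\|_L^p\to0$ as $\eps\to0$, for all $L,p<\infty$. In each case the limit does not depend on the choice of approximation.
\end{theorem}

We use the Mandelbrot--Van Ness representation
\[
B_i(t)=c_H\int_\RR\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dW_i(r)
\]
with independent Brownian motions $W_i$. Let $\gG_{s,L}$ be generated by their increments in $[s-L,s+L]$. The following norm measures both the size of a random variable and how well it is localized near $s$:
\[
\|\zeta\|_{\lambda;s,\ell}=\|\zeta\|_{L_2}+\sup_{L\ge\ell}\,(L/\ell)^\lambda\big\|\zeta-\EE[\zeta|\gG_{s,L}]\big\|_{L_2}.
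\]
It increases with $\lambda\ge0$. Since conditional expectation is the best approximation in $L_2$,
\begin{equation}\label{move}
\|\zeta\|_{\lambda;s,\ell}\lesssim\max\{1,\ell'/\ell\}^\lambda\|\zeta\|_{\lambda;s',\ell'}\qquad\text{if }|s-s'|\lesssim\ell .
\end{equation}
All random variables below belong to a fixed finite sum of Wiener chaoses. On this space all $L_p$-norms, $p<\infty$, are equivalent \cite[Theorem 5.10]{Jan}, and it is preserved by the above conditional expectations. Approximating $\zeta\zeta'$ by the product of the conditional expectations, we get
\begin{equation}\label{prod}
\|\zeta\zeta'\|_{\lambda;s,\ell}\lesssim\|\zeta\|_{\lambda;s,\ell}\|\zeta'\|_{\lambda;s,\ell}.
\end{equation}

\begin{lemma}\label{lln}
Let $0<\lambda<1/2$ and $t_j=s+jh$ with $h\ne0$. Suppose that $\|\zeta_j\|_{\lambda;t_j,|h|}\le1$ for $0\le j<M$. Then
\[
\Big\|\sum_j(\zeta_j-\EE\zeta_j)\Big\|_{\lambda;s,M|h|}\lesssim M^{1-\lambda}.
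\]
\end{lemma}

\begin{proof}
Write $\zeta_j-\EE\zeta_j=\sum_{k\ge0}\zeta_{j,k}$, where the partial sum up to $k$ is $\EE[\zeta_j|\gG_{t_j,2^k|h|}]-\EE\zeta_j$. The $\zeta_{j,k}$ are centered and have $L_2$-norm $\lesssim2^{-k\lambda}$. Moreover, $\zeta_{j,k}$ and $\zeta_{j',k}$ are independent if $|j-j'|>2^{k+1}$. The $L_2$-norm of the whole sum is therefore bounded by a multiple of
\[
\sum_k2^{-k\lambda}\big(M\min\{M,2^k\}\big)^{1/2}\lesssim M^{1-\lambda}.
\]
This also controls the supremum over $M|h|\le L\le2M|h|$. For larger $L$ we have $\gG_{t_j,L/2}\subset\gG_{s,L}$. The approximation error is then at most $M(2|h|/L)^\lambda\lesssim M^{1-\lambda}(M|h|/L)^\lambda$.
\end{proof}

If $N=1$, put $\lambda_1=0$. Otherwise put
\[
\lambda_n=1-b_{\max\{n,2\}}+\delta_0,\qquad0<\delta_0<\min\{\mu,\,b_2-\tfrac12,\,H-\mu\}.
\]
This choice uses $b_2=2H-\mu>1/2$. The sequence $\lambda_n$ is non-increasing, and
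\begin{equation}\label{lambda}
\lambda_1\le1-H,\qquad b_n+\lambda_n<1+\mu,\qquad 1-b_n<\lambda_n<\tfrac12\quad(2\le n\le N).
\end{equation}

\begin{lemma}\label{moments}
Let $\tau\in\tT_n$, $n\le N$, and $Q_\tau=\prod_v\sqrt{q_{i_v}}\prod_{v\ne{\rm root}}d_{m_v}$. For $\ell=|t-s|$ in a bounded set, uniformly in $s$, $\eps$ and the indices,
\begin{equation}\label{mom}
\|X^{\eps,\tau}_{s,t}\|_{\lambda_n;s,\ell}\lesssim Q_\tau\ell^{b_n},\qquad\|Z^{\eps,\tau,m}_{s,t}\|_{\lambda_n;s,\ell}\lesssim d_mQ_\tau\ell^{b_n-\mu}.
\end{equation}
Both variables converge in $L_2$ as $\eps\to0$, to limits that do not depend on the approximation. For fixed $\eps$ we have $|c_\eps^\tau|\lesssim Q_\tau$, so that $c_\eps\in l_2$.
\end{lemma}

\begin{proof}
By homogeneity we may take $q_i=d_m=1$. We drop $\eps$ from $X$ and $Z$, and argue by induction on $n$.

\emph{Step 1: a single vertex.} For both approximations, $\dot B^\eps(r)$ is the integral against $dB$ of a probability density supported in $[r-\eps,r+\eps]$. Also $\|\dot B^\eps(r)\|_{L_2}\lesssim\eps^{H-1}$ and $\|B^\eps(r)-B(r)\|_{L_2}\lesssim\eps^H$. This gives $\|X_{s,t}\|_{L_2}\lesssim\ell^H$ and the convergence. If $L\ge2\eps$, the kernel of $\dot B^\eps(r)$ with respect to $dW(r')$ vanishes for $r'>r+L$, and it is $\lesssim(r-r')^{H-3/2}$ for $r'<r-L$. Hence
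\[
\|\dot B^\eps(r)-\EE[\dot B^\eps(r)|\gG_{r,L}]\|_{L_2}\lesssim L^{H-1}.
\]
For $L<2\eps$ this is trivially true as well. After integration in $r$, the approximation error of $X_{s,t}$ for $L\ge2\ell$ is $\lesssim\ell^H(\ell/L)^{1-H}$. As $\lambda_1\le1-H$, the first bound in \eqref{mom} holds for $n=1$.

\emph{Step 2: from $X$ to $Z$.} Suppose that the claims hold for $X^\tau$ and for all smaller trees. Apply Lemma \ref{schauder} to $f=X^\tau_{s,\cdot}$ in the norm $\|\cdot\|_{\lambda_n;s,\ell}$. By \eqref{chen}, \eqref{move} and \eqref{prod}, for $h\le2\ell$,
\[
\|f(t-h)-f(t)\|\lesssim\sum_{k\le n}h^{b_k}\ell^{b_n-b_k}\lesssim h^H\ell^{b_n-H}.
\]
By \eqref{move}, $\|f(s-h)\|\lesssim h^{b_n}\max\{1,h/\ell\}^{\lambda_n}$. Since $H>\mu$ and $b_n+\lambda_n<1+\mu$, all three terms in Lemma \ref{schauder} are $\lesssim\ell^{b_n-\mu}$. Convergence follows by dominated convergence in the integral defining $J_m$.

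\emph{Step 3: the fluctuation of $X^\tau$ for $n\ge2$.} By \eqref{chen}, the variable
\[
\Delta_{s,t,r}=X^\tau_{s,r}-X^\tau_{s,t}-X^\tau_{t,r}=\sum_{\pi\subsetneq\tau}X^\pi_{t,r}Z^{\tau\setminus\pi}_{s,t}
\]
involves smaller trees only. So it converges in $L_2$, and $\|\Delta_{s,t,r}\|_{\lambda_n;s,h}\lesssim h^{b_n}$ with $h=|t-s|+|r-t|$. Let $\Sigma_k$ be the centered sum of $X^\tau$ along the partition from $s$ to $t$ into $2^k$ equal steps. Then $\Sigma_k-\Sigma_{k+1}$ is a centered sum of $2^k$ variables $\Delta$. Lemma \ref{lln} gives
\[
\|\Sigma_k-\Sigma_{k+1}\|_{\lambda_n;s,\ell}\lesssim2^{k(1-\lambda_n-b_n)}\ell^{b_n},
\]
which is summable by \eqref{lambda}. For fixed $\eps$, \eqref{lift} and the induction hypothesis show that
\[
\|X^\tau_{s,t}-c_\eps^\tau(t-s)\|_{L_2}\le c(\eps)\ell^{1+H-\mu}.
\]
This yields the bound on $c^\tau_\eps$, and it shows that $\Sigma_k\to0$ in $L_2$. Thus
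\[
X^\tau_{s,t}-\EE X^\tau_{s,t}=\sum_{k\ge0}(\Sigma_k-\Sigma_{k+1}).
\]
The left side therefore satisfies the required bound, and it converges by dominated convergence.

\emph{Step 4: the mean in case {\rm (a)}.} By stationarity, $f(h)=\EE X^\tau_{s,s+h}$ does not depend on $s$, and $f(1)=0$. Put
\[
e(h,h')=f(h+h')-f(h)-f(h')=\EE\Delta_{0,h,h+h'} .
\]
This function converges as $\eps\to0$ and is $\lesssim(|h|+|h'|)^{b_n}$. Integrating its definition over $h'\in[0,1]$ gives
\[
f(h)=\int_0^he(1,h')\,dh'-\int_0^1e(h,h')\,dh' .
\]
Hence $f$ converges and is locally bounded, uniformly in $\eps$. For $0<|h|<1$, iterate $f(h)=\frac12f(2h)-\frac12e(h,h)$ until $2^k|h|\in[1,2)$. Since $b_n<1$,
\[
|f(h)|\lesssim2^{-k}+\sum_{j<k}2^{-j}(2^j|h|)^{b_n}\lesssim|h|^{b_n}.
\]

\emph{Step 5: the mean in case {\rm (b)}.} If $H>1/2$, then $N=1$ and nothing remains to be proved. If $H\le1/2$, then $\sigma'<2H-1\le0$ and $N\le3$. The symmetry $\omega\mapsto-\omega$ shows that the mean vanishes for $n=3$. For $n=2$ it vanishes unless both vertices have the same index. In that case, for $s<t$,
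\[
\EE X^\tau_{s,t}=\int_0^2k_m(h)\bigg(\int_s^t\!\int_{s-h}^{r-h}\Gamma_\eps(r,r')\,dr'dr-\frac12\EE|B^\eps(t)-B^\eps(s)|^2\bigg)dh,
\]
where $\Gamma_\eps(r,r')=\EE\dot B^\eps(r)\dot B^\eps(r')$. For $|r-r'|\le4\eps$ we have $|\Gamma_\eps|\lesssim\eps^{2H-2}$. Otherwise $\Gamma_\eps$ is an average of $H(2H-1)|\cdot|^{2H-2}$ over points within $2\eps$ of $r-r'$. So $|\Gamma_\eps|\lesssim|r-r'|^{2H-2}$, and $\Gamma_\eps$ converges off the diagonal. The bracket is therefore
\[
\lesssim\ell h^{2H-1}(1+|\log h|)+\ell^{2H}.
\]
This is integrable against $|k_m(h)|\le h^{-1-\sigma'}$. The mean thus converges and is $\lesssim\ell^{2H}\lesssim\ell^{b_2}$. The case $t<s$ follows from $X^\tau_{s,t}=-X^\tau_{t,s}-\Delta_{s,t,s}$.

In every step the limit is determined by the limits for smaller trees. So it does not depend on the approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifts}]
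We have $\sum_{\tau\in\tT_n}Q_\tau^2<\infty$. By Lemma \ref{moments} and Minkowski's inequality, $X^{\eps,n}_{s,t}$ and $Z^{\eps,n}_{s,t}$ converge in $L_p(\Omega;l_2)$ for all $p<\infty$. Their norms there are $\lesssim\ell^{b_n}$ and $\lesssim\ell^{b_n-\mu}$. Take $p>1/(H-\beta)$, and sum the $p$-th powers of $|X^{\eps,n}_{s,t}|/\ell^{a_n}$ and $|Z^{\eps,n}_{s,t}|/\ell^{n\alpha}$ over all dyadic intervals $[s,t]\subset[-L,L]$. As $b_n-a_n\ge H-\beta$, the expected sum is bounded uniformly in $\eps$. For the differences $\bX^\eps-\bX^{\eps'}$ it tends to zero as $\eps,\eps'\to0$, by dominated convergence.

An arbitrary interval $[s,t]$ is, up to its endpoints, a union of adjacent dyadic intervals $[t_j,t_{j+1}]$ with at most two of each length. By \eqref{chen}, $X^n_{s,t_{j+1}}-X^n_{s,t_j}$ equals $X^n_{t_j,t_{j+1}}$ plus products of lower levels. These products are at most $|t_{j+1}-t_j|^\beta\ell^{a_n-\beta}$ times a polynomial in the seminorms of the lower levels, and this is summable in $j$. The same applies to $Z^n$, with $\alpha$ and $n\alpha$ in place of $\beta$ and $a_n$. It applies to differences by multilinearity. Pairs with $t<s$ are handled by \eqref{chen} with $r=s$. By induction on $n$, $\|\bX^\eps\|_L$ is bounded and $\|\bX^\eps-\bX^{\eps'}\|_L\to0$ in every $L_p$. The space $\mM$ is complete, so the theorem follows.
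\end{proof}

\section{Random dynamical systems}\label{s6}

Let $\Omega=C_0(\RR;l_2)$ be the space of continuous paths vanishing at zero. It carries its Borel $\sigma$-algebra, the law $\PP$ of $\omega$, and the measure preserving shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Following \cite{Arn}, a random dynamical system is a measurable map $\varphi:\RR^+\times\Omega\times V\to V$ such that
\[
\varphi(0,\omega,u_0)=u_0,\qquad\varphi(t+s,\omega,u_0)=\varphi(t,\theta_s\omega,\varphi(s,\omega,u_0))
\]
for all $s,t\ge0$, $\omega\in\Omega$ and $u_0\in V$. Let $C_\eps$ be the deterministic map associated with $c_\eps$ in \eqref{classical}. We denote by $\varphi^\eps(\cdot,\omega,u_0)$ the mild solution of
\begin{equation}\label{wz}
\dot u=Au+F(u)+G(u)\dot\omega^\eps+C_\eps(u),\qquad u(0)=u_0 .
\end{equation}

\begin{theorem}\label{main}
Assume {\bf (H1)}--{\bf (H3)}, and let $\bX$ be the limit in case {\rm (a)}. There are a $\theta$-invariant set $\Omega'$ of full measure and a random dynamical system $\varphi$ with the following properties.
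\begin{itemize}
\item[(i)] For all $\omega\in\Omega'$ and all $u_0\in V$, $\varphi(\cdot,\omega,u_0)$ is the unique global solution of \eqref{see} driven by $\bX(\omega)$. It is jointly continuous in $(t,u_0)$. Locally uniformly in $t$, it grows at most linearly in $u_0$ and is Lipschitz on bounded sets.
\item[(ii)] For every mollifier and all $T,\rho>0$,
\[
\sup_{t\le T,\ |u_0|\le\rho}|\varphi^\eps(t,\omega,u_0)-\varphi(t,\omega,u_0)|\to0\quad\text{in probability.}
\]
\item[(iii)] If $H=1/2$, then for every $u_0$ the process $\varphi(\cdot,\cdot,u_0)$ is a mild It\^o solution of \eqref{see}.
\end{itemize}
If $\sigma<2H-1$, then {\rm (i)} and {\rm (ii)} also hold for the limit in case {\rm (b)}. There $C_\eps=0$, and piecewise linear approximations are allowed in {\rm (ii)}.
\end{theorem}

In (iii) the stochastic convolution is understood after testing with elements of $V^*$. For Hilbert spaces this is the usual, unique, mild solution of \cite{DZ}.

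\begin{proof}
Fix a mollifier. The map $\omega\mapsto\bX^\eps(\omega)\in\mM$ is continuous. Mollification commutes with translations and $c_\eps$ is deterministic, so $\bX^\eps(\theta_h\omega)=\theta_h\bX^\eps(\omega)$ for all $h$ and $\omega$. By Theorem \ref{lifts} there is a sequence $\eps_k\to0$ such that
\[
\Omega'=\{\omega:\ \bX^{\eps_k}(\omega)\text{ is a Cauchy sequence in }\mM\}
\]
has full measure. This set is Borel and $\theta$-invariant. On $\Omega'$ let $\bX(\omega)$ be the limit, and define $\varphi$ by Theorem \ref{global}. On the complement put $\varphi(t,\omega,u_0)=S(t)u_0$.

Statements (i) and (ii) now follow from Theorems \ref{global} and \ref{lifts}. Each $\varphi^{\eps_k}$ is a continuous cocycle, by uniqueness for \eqref{wz}. For $\omega\in\Omega'$, $\varphi^{\eps_k}\to\varphi$ uniformly on bounded sets of $(t,u_0)$. Measurability and the cocycle property therefore pass to the limit. The argument is the same in cases (a) and (b).

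It remains to prove (iii). Let $(\fF_t)$ be the usual augmentation of the filtration generated by the increments of $\omega$. The operators $J_m$ look only into the past, and $\dot\omega^\eps(r)$ is $\fF_{r+\eps}$-measurable. Hence $\bX_{s,t}$ is $\fF_{\max\{s,t\}}$-measurable, and $u=\varphi(\cdot,\cdot,u_0)$ is adapted. Let $\bullet$ be the root of $\tau\in\tT_n$, with index $i$. We claim that
\begin{equation}\label{ito}
X^\tau_{s,t}=\int_s^tZ^{\tau\setminus\bullet}_{s,r}\,d\omega_i(r),\qquad s\le t,
\end{equation}
with an It\^o integral on the right. This is clear for $n=1$. Let $n\ge2$, and assume \eqref{ito} for smaller trees. Then both sides satisfy \eqref{chen} for $s\le t\le r$, with the same lower order terms. So their difference is additive in the interval.

The bounds \eqref{mom} pass to the limit $\eps\to0$. By Lemma \ref{lln}, the centered dyadic sums of the left side of \eqref{ito} tend to zero in $L_2$. The dyadic sums of the right side consist of orthogonal centered terms of norm $\lesssim2^{-kb_n}$. As $b_n>1/2$, they tend to zero too. The difference of the two sides is thus deterministic and equals $\EE X^\tau_{s,t}$. Being additive, continuous, a function of $t-s$, and zero for $t-s=1$, it vanishes. This proves \eqref{ito}.

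By Definition \ref{solution} (ii), for $0<s<t$ the increment $y_t-y_s$ is the limit of the dyadic sums $\sum_j\xX_{t_j,t_{j+1}}(u_{t_j})$. Test these sums with $y^*\in Y^*$, and stop when $|u|$ reaches a given level. By \eqref{ito}, the terms with $n\ge2$ are martingale differences of norm $\lesssim2^{-kb_n}$, so their sum vanishes in the limit. The terms with $n=1$ converge to the It\^o integral. Hence
\[
\langle y^*,y_t\rangle=\sum_i\int_0^t\langle y^*,G_i(u)\rangle\,d\omega_i .
\]
With the smooth kernel $S(\cdot+h)$, $h>0$, in place of $S$, integration by parts identifies \eqref{conv} with the It\^o convolution. We may let $h\to0$ on both sides, because $\beta>\mu$ and $\mu<1/2$.
\end{proof}

\begin{corollary}
Let $H\in(1/4,1/2]$, $\kappa>1-2H$ and $G\in C_b^\nu(V;l_2(V_\kappa))$ with $\nu>1/H$. Let $F:V\to V$ be Lipschitz. Then the uncorrected Wong--Zakai approximations of \eqref{see} converge in probability to a random dynamical system. Under the hypotheses of \cite{GLS}, it coincides almost surely with the one constructed there.
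\end{corollary}

\begin{proof}
We may assume that $\kappa<1$. Apply Theorem \ref{main} in case (b) with $\sigma=-\kappa$. In \cite{GLS} one has $\nu=3>1/H$ and $\kappa>1-H$. By \cite[Section 5]{GLS}, the solution constructed there is the limit of the classical solutions for piecewise linear approximations of $\omega$. So the two limits agree.
\end{proof}

\section{Optimality of the range}\label{s7}

For $H\le1/4$ the L\'evy area is known to diverge \cite{CQ}; see \cite{Hai2} for what remains after rescaling. On part of the boundary of \eqref{range} the obstruction is different. It is a loss of local boundedness in $u_0$, as in Skorokhod's example \cite[Section 9.1.2]{DZ}. One system exhibits all the obstructions.

Let $V=l_2\times l_2\times l_2$, with elements $u=(z,x,y)$, and let $(e_k)_{k\ge1}$ be the standard basis of $l_2$. Choose $\psi\in C_b^\infty(l_2;l_2)$ equal to the identity on the closed unit ball. For $\sigma\ge0$ consider
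\begin{equation}\label{counter}
dz=0,\qquad dx_k=-kx_k\,dt+k^\sigma\psi(z)_k\,dB_1,\qquad dy=\psi(x)\,dB_2 .
\end{equation}
Here $A$ is self-adjoint and non-positive, and $G\in C_b^\infty(V;V_{-\sigma}\times V_{-\sigma})$. For $\sigma<0$ we keep only the coordinate $k=1$, so that $V=V_{-\sigma}=\RR^3$ and $k^\sigma=1$. Every elementary differential with at least two vertices has the form $(0,0,f(z,x))$. In \eqref{wz} we allow any deterministic Lipschitz counterterm $C_\eps$ of this form.

\begin{theorem}\label{sharp}
Let $H\in(0,1)$ and $\sigma\in(-1,1)$ violate \eqref{range}. Take any mollifier and any counterterms as above. Then there is no random map $\varphi$, almost surely continuous on $[0,1]\times V$, such that the approximations of \eqref{counter} satisfy $\varphi^\eps(t,\cdot,u_0)\to\varphi(t,\cdot,u_0)$ in probability for all $t\in[0,1]$ and $u_0\in V$.
\end{theorem}

\begin{proof}
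Suppose that $\varphi$ exists. By compactness of $[0,1]$, almost surely there is $\delta>0$ such that
\begin{equation}\label{locbd}
\sup_{t\le1,\ |u_0|\le\delta}|\varphi(t,\omega,u_0)|<\infty .
\end{equation}
We use the initial values $(\delta e_k,0,0)$ with $1/\delta\in\NN$. Put
\[
O_k(t)=\int_0^te^{-k(t-r)}dB_1(r),\qquad f_k=k^\sigma O_k1_{[0,1]}.
\]
The $x$-component $x^\eps$ of $\varphi^\eps$ converges uniformly on $[0,1]$ to $\delta f_ke_k$.

Assume first that $\sigma\ge H$. Then \eqref{locbd} implies $\sup_k\|f_k\|_\infty<\infty$ almost surely. By scaling, $\|f_k\|_\infty$ has the law of $k^{\sigma-H}\sup_{[0,k]}|O_1|$. From $dB_1=dO_1+O_1dt$ we get $|B_1(j+1)-B_1(j)|\le3\sup_{[j,j+1]}|O_1|$. These increments form an ergodic Gaussian sequence, so they are unbounded. Hence $\|f_k\|_\infty\to\infty$ in probability, a contradiction.

Now let $\sigma<H$. Then $H<1/2$ and $\sigma_+\ge2H-1/2$. Integration by parts gives $\|O_k(t)\|_{L_2}\lesssim k^{-H}$. It also gives $\|O_k\|_{C[0,1]}\lesssim k^{-H'}\|B_1\|_{C^{H'}[0,1]}$ for $H'<H$. In particular, $\sup_k\|f_k\|_\infty<\infty$ and $\|f_k\|_\infty\to0$ almost surely. Let $\hH$ be the Hilbert space of functions supported in $[-1,2]$ with
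\[
\|f\|_\hH^2=\EE|B_2(f)|^2=\frac{H(1-2H)}2\iint_{\RR^2}|f(t)-f(s)|^2|t-s|^{2H-2}\,ds\,dt<\infty,
\]
where $B_2(f)$ is the Wiener integral. This norm dominates the norm of $L_2(\RR)$. For $\ell\le c/k$ with $c$ small,
\[
\|O_k(t)-O_k(s)\|_{L_2}\ge\ell^H-c'k^{1-H}\ell\ge\ell^H/2 .
\]
Consequently
\begin{equation}\label{lower}
\EE\|f_k\|^2_\hH\gtrsim k^{2\sigma}\int_0^{c/k}h^{4H-2}\,dh .
\end{equation}

The reflection $B_2\mapsto-B_2$ preserves $\PP$, and it changes neither $x^\eps$ nor the value of the counterterm. Take half the difference of the $k$-th $y$-coordinates at time $1$, before and after the reflection. It equals $B_2(g^\eps)$, where $g^\eps$ is the function $\psi(x^\eps)_k1_{[0,1]}$ smoothed by the reflected mollifier. The function $g^\eps$ depends on $B_1$ only, so
\[
\EE\exp\big(\mathrm iB_2(g^\eps-g^{\eps'})\big)=\EE\exp\big(-\tfrac12\|g^\eps-g^{\eps'}\|_\hH^2\big).
\]
As $B_2(g^\eps)$ converges in probability, $g^\eps$ converges in probability in $\hH$. On the event $\{\delta\sup_k\|f_k\|_\infty\le1\}$ we also have $g^\eps\to\delta f_k$ in $L_2(\RR)$. These events exhaust $\Omega$, up to a null set, as $\delta\to0$. So $f_k\in\hH$ almost surely, and on each of these events the half difference converges to $\delta B_2(f_k)$. From \eqref{locbd} and its reflected version we conclude that
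\begin{equation}\label{GB}
\sup_k|B_2(f_k)|<\infty\quad\text{almost surely.}
\end{equation}

Each $f_k$ is a centered Gaussian vector in $\hH$, and therefore $\EE\|f_k\|_\hH^4\le3(\EE\|f_k\|^2_\hH)^2<\infty$. If $H\le1/4$, this contradicts \eqref{lower} already for $k=1$. If $H>1/4$, then $\sigma\ge2H-1/2>0$, and \eqref{lower} gives $\inf_k\EE\|f_k\|_\hH^2>0$. By the Paley--Zygmund inequality and Fatou's lemma, $\limsup_k\|f_k\|_\hH>0$ with positive probability. Since $f_k\to0$ in $L_2(\RR)$, on this event the set $\{f_k\}$ is not relatively compact in $\hH$. But an almost surely bounded centered Gaussian process has a totally bounded index set in its $L_2$-metric, by Sudakov's minoration \cite[Theorem 3.18]{LT}. Applied conditionally on $B_1$, this contradicts \eqref{GB}.
\end{proof}

\begin{remark}\rm
Analyticity and the trace class condition are needed even for $H=1/2$ and $\sigma=0$. On pairs $(x,y)$ of square summable complex sequences, consider the two It\^o systems
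\[
dx_k=2\pi\mathrm ikx_k\,dt,\quad dy=\psi(x)\,dB_1\qquad\text{and}\qquad dx=0,\quad dy_k=\psi(x)_k\,dB_k .
\]
The first has a unitary group and scalar noise. The second, a form of Skorokhod's example, has $A=0$ and $q_k\equiv1$. In both, $G\in C_b^\infty(V;l_2(V))$. Starting from $(\delta e_k,0)$ with $\delta\le1$, one finds $y(1)=\delta\zeta_ke_k$, where the $\zeta_k$ are independent and identically distributed Gaussian variables. They are almost surely unbounded, so no version of the solution is continuous at $u_0=0$.
\end{remark}

\section{Example}

Let $\oO\subset\RR^d$ be a bounded smooth domain. Let $f:\RR\to\RR$ be Lipschitz and $g\in C_b^\infty(\RR)$. With homogeneous Dirichlet boundary conditions we consider
\begin{equation}\label{heat}
du=(\Delta u+f(u))\,dt+g(u)\sum_ih_i\,dB_i,\qquad\sum_i\|h_i\|_{L_p(\oO)}<\infty,
\end{equation}
where $1<p<\infty$ and $h_i\ne0$. Take for $V$ the continuous functions on $\bar\oO$ that vanish on $\partial\oO$, and let $Y=L_p(\oO)$. The heat semigroup is analytic on $V$, see \cite{Lun}, and its $L_p$--$L_\infty$ estimates give {\bf (H1)} with $\sigma=d/(2p)$. Put
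\[
q_i=\|h_i\|_{L_p},\qquad G_i(u)=q_i^{-1/2}g(u)h_i .
\]
The map $u\mapsto g(u)$ belongs to $C_b^\infty(V;C(\bar\oO))$, and $\sum_i\|q_i^{-1/2}h_i\|_{L_p}^2<\infty$. Hence $G\in C_b^\infty(V;l_2(Y))$, and {\bf (H3)} holds.

By Theorem \ref{main}, the renormalized equation \eqref{heat} generates a random dynamical system on $V$ whenever
\[
\frac d{2p}<\min\Big\{H,\,2H-\frac12\Big\}.
\]
For the It\^o equation this is the condition $p>d$. If $\sum_i\|h_i\|_{L_\infty}<\infty$, every $H>1/4$ is allowed, in every dimension. We need neither continuity of the $h_i$ nor a compatibility condition such as $g(0)=0$.

\end{document}
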